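# Positivity of polyharmonic Green functions is decided on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garabedian disproved the Boggio–Hadamard conjecture by means of a necessary condition for positivity that involves only pairs of boundary points. We prove that this condition is also sufficient for the clamped plate on every smooth simply connected plane domain, and for $(-\Delta)^m$ on every smooth convex domain in any dimension. For these domains this confirms a conjecture of Grunau and Robert. On convex domains satisfying the condition, we determine the exact interval of $\lambda$ for which $(-\Delta)^m+\lambda$ preserves positivity. On a ball, positivity is lost at antipodal points, and the threshold solves an explicit spectral equation.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a bounded $C^\infty$ domain with outer normal $\nu$, and $n,m\ge2$. Put $L=(-\Delta)^m$ and $\gamma_ju=(-\partial_\nu)^ju|_{\partial\Omega}$. Call $u$ *clamped* if $\gamma_0u=\dots=\gamma_{m-1}u=0$.

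Let $E_1$ be the first clamped eigenvalue of $L$. We write $G_\lambda$ both for the inverse of $L+\lambda$ on clamped functions and for its kernel. Taking $\gamma_m$ in one or both variables gives

$$H_\lambda(x,w)=\gamma_m[G_\lambda(x,\cdot)](w),\qquad K_\lambda(z,w)=\gamma_m[H_\lambda(\cdot,w)](z),$$

for $x\in\Omega$ and distinct $z,w\in\partial\Omega$. Inequalities for kernels are always meant off the diagonal. By Taylor's formula,

$$G_\lambda\ge0\ \Longrightarrow\ H_\lambda\ge0\ \Longrightarrow\ K_\lambda\ge0 .$$

For $m=2$, the kernel $-K_0$ is the boundary value of the harmonic Bergman kernel.

### Previously known results

In one dimension, Cabada and Saavedra [3] found the exact interval of constant sign for disconjugate operators. Earlier fourth order results are due to Schröder (see [11]). One end of the interval is the first eigenvalue. The other is an eigenvalue of a problem in which one boundary condition has been moved to the opposite endpoint. Their key step is that sign change cannot begin in the interior. It is proved by counting zeros, and [3, §5] shows that their theorem can fail without disconjugacy.

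In higher dimensions, Boggio [1] proved $G_0>0$ on balls. Positivity is also known on small perturbations of balls [10, 11] and on certain limaçons [7]. Garabedian [9] showed that it fails on an ellipse by finding a negative value of $K_0$. On balls, $G_\lambda\geq0$ for small $\lambda>0$ [12] but not for large $\lambda$ [5]. To my knowledge the threshold has not been determined.

For the biharmonic operator and $n\ge3$, Grunau and Robert [11, Theorem 2] showed that at a transition from positivity to sign change one of $G,H,K$ has a zero. They discussed deforming a ball into a long ellipsoid, and increasing $\lambda$ on a ball. They conjectured [11, §2] that the transition occurs through a zero of $K$, their "alternative (iv)".

The closest earlier arguments use Hadamard's variational formula. It leads from $H_0\ge0$ to $G_0\ge0$ on star-shaped domains (see [13]). Hedenmalm, Jakobsson and Shimorin [14] used the sign of the harmonic Bergman kernel along a whole Hele-Shaw flow to prove positivity on a special class of surfaces. I know of no earlier result that deduces $G_0\ge0$ from $K_0\ge0$ on one given domain.

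### New results

**Theorem 1.** *Let $m=n=2$ and let $\Omega$ be simply connected. Then $G_0\ge0$ if and only if $K_0\ge0$. In that case $G_0>0$ and $H_0>0$.*

**Theorem 2.** *Let $\Omega$ be convex and $\lambda\ge0$. The following are equivalent:*

- *(a) $G_\lambda\ge0$;*
- *(b) $K_\mu\ge0$ for all $\mu\in[0,\lambda]$;*
- *(c) $G_\lambda>0$ and $H_\lambda>0$.*

*In particular, $G_0\ge0$ if and only if $K_0\ge0$.*

In both settings, a nonnegative Green function can therefore degenerate only through $K$, as Grunau and Robert predicted. Nonconvex domains outside Theorem 1 are not treated here.

**Theorem 3.** *Let $\Omega$ be convex with $K_0\ge0$. There is a least $\lambda_*\ge0$ for which $K_{\lambda_*}$ has a zero. For real $\lambda$ with $L+\lambda$ invertible,*

$$G_\lambda\ge0\iff -E_1<\lambda\le\lambda_* .$$

The equation $K_\lambda(z,w)=0$ says that the solution $H_\lambda(\cdot,w)$, for which one boundary condition is released at $w$, satisfies one extra condition at $z$. So Theorem 3 is the counterpart of [3] for partial differential equations.

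**Theorem 4.** *On the unit ball $B$, the kernel $K_{\lambda_*}(z,w)$ vanishes exactly when $w=-z$, and $\lambda_*$ is the least positive root of*

$$\lambda\int_BG_\lambda(x,-x)\,dx=2^{-n}.$$

*Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$, and let $E_{\ell,k}$, $k\ge1$, be the clamped eigenvalues belonging to one such harmonic. The equation can then be written*

$$\lim_{\rho\uparrow1}\ \sum_{\ell\ge0}(-\rho)^\ell\dim\mathcal H_\ell\sum_{k\ge1}\frac{\lambda}{\lambda+E_{\ell,k}}=2^{-n}.$$

For the clamped unit disc, numerical evaluation gives $\lambda_*\approx88$. This value is not used below.

The same tools also treat the plate under tension. Let $j_{n/2}$ be the first positive zero of the Bessel function $J_{n/2}$, so that $j_{n/2}^2$ is the first buckling load of $B$.

**Theorem 5.** *The clamped Green function of $\Delta^2-\tau\Delta$ on $B$ is nonnegative for every $\tau>-j_{n/2}^2$.*

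Positivity here was known for radial data [15], for small $|\tau|$ [12], and for large $\tau$ depending on the datum [4, 16].

## 2. Preliminaries

We use Schauder theory and the following standard facts, for $\lambda>-E_1$.

**Kernels** (see [6] and [10, Chapters 2 and 4]). The kernel $G_\lambda(x,y)$ is symmetric, and is smooth in $(\lambda,x,y)$ for $x\ne y$ in $\overline\Omega$. It satisfies the crude bound

$$|G_\lambda(x,y)|\le C|x-y|^{3/2-n}.\tag{1}$$

If $m=n=2$ and $d$ is the distance to $\partial\Omega$, then

$$|G_0(x,y)|\le C\,d(x)^2d(y)^2|x-y|^{-2}.\tag{2}$$

**The Poisson operator.** Let $v=P_\lambda\psi$ solve $(L+\lambda)v=0$ with $\gamma_jv=0$ for $j\le m-2$ and $\gamma_{m-1}v=\psi$. Green's formula gives

$$\int_\Omega f\,P_\lambda\psi\,dx=\int_{\partial\Omega}\psi\,\gamma_mG_\lambda f\,dS.\tag{3}$$

So $P_\lambda$ has kernel $H_\lambda$. Also $P_\lambda=P_0-\lambda G_\lambda P_0$. If $u$ is smooth and clamped, then

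$$\gamma_j\nabla u=0\quad(j\le m-2),\qquad\gamma_{m-1}\nabla u=-\nu\,\gamma_mu.\tag{4}$$

**The boundary operator.** By [2], $N_\lambda=\gamma_mP_\lambda$ is a classical pseudodifferential operator of order $1$ on $\partial\Omega$. Its kernel off the diagonal is $K_\lambda$. The half-space solution $t^{m-1}e^{-t|\xi|}/(m-1)!$ shows that its principal symbol is $-m|\xi|$. Hence

$$K_\lambda(z,w)>0\quad\text{for }0<|z-w|<\delta.\tag{5}$$

Here $\delta$ is locally uniform in $\lambda$. Indeed, iterating $P_\lambda=P_0-\lambda G_0P_\lambda$ writes $N_\lambda-N_0$ as a polynomial in $\lambda$ with coefficients of lower order, plus a remainder whose kernel is bounded locally uniformly in $\lambda$.

Our main tool is the operator

$$T_\lambda\psi(w)=N_\lambda\big[z\mapsto(z-w)\cdot\nu(z)\,\psi(z)\big](w)=\sum_i[N_\lambda,z_i](\nu_i\psi)(w).$$

Its symbol of order $0$ vanishes, because $\sum_i\nu_i\,dz_i=0$ on $\partial\Omega$. So $T_\lambda$ has order $-1$. It therefore gains one Sobolev derivative, is compact on $C(\partial\Omega)$, and is the integral operator with the integrable kernel

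$$k_\lambda(w,z)=K_\lambda(z,w)\,(z-w)\cdot\nu(z).$$

If $\Omega$ is convex and $K_\lambda\ge0$, then $T_\lambda$ preserves positivity.

**Lemma 6.** *If $G_\lambda\ge0$ and $-E_1<\mu\le\lambda$, then $G_\mu\ge0$, and $\partial_\mu G_\mu$, $\partial_\mu H_\mu$, $\partial_\mu K_\mu$ are strictly negative.*

*Proof.* We have $G_\mu=\sum_{j\ge0}(\lambda-\mu)^jG_\lambda^{j+1}\ge0$ and $-\partial_\mu G_\mu=G_\mu^2$. Taking boundary limits with Fatou's lemma gives

$$-\partial_\mu H_\mu(x,w)\ge\int G_\mu(x,y)H_\mu(y,w)\,dy,\qquad-\partial_\mu K_\mu(z,w)\ge\int H_\mu(y,z)H_\mu(y,w)\,dy.$$

Each factor is nonnegative and real analytic in $y$ away from its pole. None vanishes identically; for $H_\mu$ this follows from (5). So each is positive almost everywhere. ∎

The next lemma is Hadamard's variational formula for dilations. The important case for us is a centre of dilation on the boundary.

**Lemma 7.** *Let $\lambda\ge0$, $f\in C^\infty(\mathbb R^n)$ and $c,p\in\mathbb R^n$. For $0<s\le1$ put $\mu=s^{2m}\lambda$ and $u_s=G_\mu[f(c+s(\cdot-p))]$. Then*

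$$\big(s\partial_s+2m-(x-p)\cdot\nabla\big)u_s=P_\mu\big[(z-p)\cdot\nu\,\gamma_mu_s\big].\tag{6}$$

*In particular,*

$$\partial_s\big(s^{2m}u_s(p)\big)=s^{2m-1}P_\mu\big[(z-p)\cdot\nu\,\gamma_mu_s\big](p)\qquad(p\in\Omega),\tag{7}$$

$$\partial_s\big(s^{m}\gamma_mu_s(p)\big)=s^{m-1}T_\mu[\gamma_mu_s](p)\qquad(p\in\partial\Omega).\tag{8}$$

*Proof.* The function $U_s(x)=s^{2m}u_s(p+(x-p)/s)$ solves $(L+\lambda)U_s=f(c+x-p)$ in $p+s(\Omega-p)$. The right side does not depend on $s$, so $(L+\lambda)\partial_sU_s=0$. After rescaling, this says that $L+\mu$ annihilates the left side of (6). Its Dirichlet data are given by (4), which proves (6).

Evaluating at $x=p$ gives (7). If $p\in\partial\Omega$, then $(x-p)\cdot\nabla=t\partial_t$ on the normal line $x=p-t\nu(p)$. Hence $\gamma_m[(x-p)\cdot\nabla u](p)=m\gamma_mu(p)$. Applying $\gamma_m$ to (6) at $p$ gives (8). ∎

## 3. Plane domains: proof of Theorem 1

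For $a\in\Omega$, let $\varphi_a$ map $\Omega$ conformally onto the unit disc with $\varphi_a(a)=0$. It extends to a diffeomorphism of the closures. Let $\omega_a$ be harmonic measure at $a$.

**Proposition 8.** *For $y\in\Omega\setminus\{a\}$ write $\varphi_a(y)=e^{-g}\zeta$ with $g>0$ and $|\zeta|=1$. Then*

$$G_0(a,y)=\frac{|a-y|^2}{8\pi}(\sinh g-g)+\frac18\int_{\partial\Omega}|\varphi_a(z)-\zeta|^2|z-a|^2H_0(y,z)\,d\omega_a(z).\tag{9}$$

*For $w\in\partial\Omega$,*

$$H_0(a,w)=\frac18\int_{\partial\Omega}|\varphi_a(z)-\varphi_a(w)|^2|z-a|^2K_0(z,w)\,d\omega_a(z).\tag{10}$$

*Proof.* Let $u=G_0(\cdot,y)$. We use the auxiliary function of Duffin [8],

$$F=u-(x-a)\cdot\nabla u+\tfrac14|x-a|^2\Delta u.$$

Direct calculation gives

$$\Delta F=\tfrac14|x-a|^2\Delta^2u=\tfrac14|y-a|^2\delta_y,\qquad F(a)=G_0(a,y),\qquad\nabla F(a)=0.$$

On the boundary, $F(z)=\frac14|z-a|^2H_0(y,z)$.

Rotate so that $\zeta=1$. Put $\rho=e^{-g}$, $\kappa=|a-y|^2/(8\pi)$ and $\tilde F=F\circ\varphi_a^{-1}$. Then $\tilde F(\xi)$ is the Poisson integral of its boundary values plus $\kappa\log\left|\frac{\xi-\rho}{1-\rho\xi}\right|$. Since $\nabla\tilde F(0)=0$,

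$$G_0(a,y)=\tilde F(0)-\tfrac12\partial_1\tilde F(0)=\frac1{2\pi}\int_0^{2\pi}(1-\cos\theta)\tilde F(e^{i\theta})\,d\theta+\kappa\Big(\log\rho+\frac{\rho^{-1}-\rho}2\Big).$$

This is (9).

Now fix $\zeta=\varphi_a(w)$, divide (9) by $d(y)^2/2$, and let $g\to0$. The first term on the right of (9) is $O(d(y)^3)$, so it disappears. By (2), $|H_0(y,z)|\le Cd(y)^2|y-z|^{-2}$. Moreover,

$$|\varphi_a(z)-\zeta|\le2|\varphi_a(z)-\varphi_a(y)|\le C|z-y|.$$

So the normalized integrands are uniformly bounded, and dominated convergence gives (10). ∎

If $K_0\ge0$, then (5) and (10) give $H_0>0$, and then (9) gives $G_0>0$. This proves Theorem 1. ∎

## 4. Convex domains: proofs of Theorems 2 and 3

### The top of the spectrum of $T_0$

Let $h=\gamma_mG_01$. Lemma 7 with $f=1$ and $\lambda=0$ gives $T_0h=mh$ by (8). It also gives $h\not\equiv0$, since otherwise (7) would force $G_01=0$.

The next lemma needs no convexity. Its proof reduces the eigenvalue problem for $T_0$ to a higher order version of the Cosserat problem of elasticity [17].

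**Lemma 9.** *If $T_0\psi=\rho\psi$ with $\rho\ge m$ and $0\ne\psi\in C(\partial\Omega;\mathbb R)$, then $\psi$ is a multiple of $h$ and $\rho=m$.*

*Proof.* Since $T_0$ has order $-1$, $\psi$ is smooth. Define

$$U=P_0[\nu\psi]\ \text{(componentwise)},\qquad g=(-\Delta)^{m-1}\operatorname{div}U,\qquad\phi=G_0g.$$

The function $q=x\cdot U-P_0[(z\cdot\nu)\psi]$ is clamped and satisfies $Lq=-2mg$. So $q=-2m\phi$. Leibniz's rule on the normal line gives

$$\gamma_m(x\cdot U)(w)=w\cdot N_0[\nu\psi](w)-m\psi(w).$$

Thus $\gamma_mq=-(T_0+m)\psi$, and

$$\gamma_m\phi=\alpha\psi,\qquad\alpha=\frac{\rho+m}{2m}\ge1.$$

By (4), the vector field $V=\nabla\phi+\alpha U$ is clamped. It satisfies

$$LV=\nabla g,\qquad(-\Delta)^{m-1}\operatorname{div}V=(\alpha-1)g.$$

Test the first equation with $V$ and the second with $\operatorname{div}V\in W_0^{m-1,2}(\Omega)$:

$$\|\nabla^mV\|_2^2=-\int g\operatorname{div}V,\qquad\|\nabla^{m-1}\operatorname{div}V\|_2^2=-(\alpha-1)\|\nabla^mV\|_2^2\le0.$$

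The second relation gives $\operatorname{div}V=0$, and then the first gives $V=0$. So $g$ is constant and $\alpha\psi=\gamma_mG_0g=gh$. ∎

In Theorem 2, (c)⇒(a) is trivial and (a)⇒(b) follows from Lemma 6. We prove the other two implications.

### Proof that (b) implies (a)

*Step 1: a supersolution.* By (b) and convexity, $T_\mu$ preserves positivity for $0\le\mu\le\lambda$. The spectral radius of $T_0$ on $C(\partial\Omega)$ is at least $m$. By the Krein–Rutman theorem it is an eigenvalue with a nonnegative eigenfunction. Lemma 9 shows that the spectral radius equals $m$, and that $\varepsilon h\ge0$ for some $\varepsilon\in\{1,-1\}$.

Put $\chi=\sum_{j\ge0}(m+\frac12)^{-j}T_0^j1\ge1$. Then $T_0\chi=(m+\frac12)(\chi-1)$, so $\chi$ is smooth. The identity $P_\mu-P_0=-\mu G_\mu P_0$ and Schauder estimates give $\|(T_\mu-T_0)\chi\|_\infty\le C\mu$. Hence, with a new constant $C\geq 0$,

$$T_{t^{2m}\lambda}\,\chi\le(m+\tfrac12+Ct)\chi\qquad(0<t\le1).\tag{11}$$

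*Step 2: the sign of $H$.* Fix $0\le f\in C_c^\infty(\mathbb R^n)$. For $b\in\mathbb R^n$, $w\in\partial\Omega$ and $0<s\le1$, define

$$\Phi_s(b,w)=\gamma_mG_{s^{2m}\lambda}[f(b+s\,\cdot)](w),\qquad M(s)=\sup_{b,w}\frac{\max\{-\varepsilon\Phi_s(b,w),0\}}{\chi(w)}.$$

The function $M$ is lower semicontinuous, hence measurable. By Schauder estimates, $\Phi_s(b,w)=f(b)h(w)+O(s)$ uniformly in $b$ and $w$. Since $\varepsilon h\ge0$, this gives $M(s)=O(s)$.

Integrating (8) with $p=w$ and $c=b+sw$ yields

$$s^m\Phi_s(b,w)=\int_0^st^{m-1}\,T_{t^{2m}\lambda}\big[\Phi_t(b+(s-t)w,\cdot)\big](w)\,dt.$$

We have $\varepsilon\Phi_t\ge-M(t)\chi$. Positivity of the operators $T_\mu$ and (11) therefore give

$$s^mM(s)\le I(s):=\int_0^s(m+\tfrac12+Ct)\,t^{m-1}M(t)\,dt.$$

So $sI'\le(m+\frac12+Cs)I$ almost everywhere, and $s^{-m-1/2}e^{-Cs}I(s)$ is nonincreasing. This nonnegative function tends to $0$ as $s\to0$, because $I(s)=O(s^{m+1})$. Hence $I=0$ and $M=0$.

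Thus $\varepsilon\Phi_s\ge0$. Since $f$ was arbitrary, $\varepsilon H_{s^{2m}\lambda}\ge0$ for $0<s\le1$.

*Step 3: the sign of $G$.* For $p\in\Omega$, integrating (7) with $c=p$ gives

$$G_\lambda f(p)=\int_0^1s^{2m-1}\int_{\partial\Omega}(z-p)\cdot\nu(z)\,H_{s^{2m}\lambda}(p,z)\,\Phi_s(p-sp,z)\,dS(z)\,ds.\tag{12}$$

Here $(z-p)\cdot\nu(z)>0$, and the last two factors have the same sign. So $G_\lambda\ge0$. ∎

### Proof that (a) implies (c)

In (7) and (8) take $s=1$, $c=p$ and $f\in C_c^\infty(\Omega\setminus\{p\})$. Integrating by parts gives the kernel identities

$$\big(2m\lambda\partial_\lambda+2m-n-(y-x)\cdot\nabla_y\big)G_\lambda(x,y)=\int_{\partial\Omega}(z-x)\cdot\nu\,H_\lambda(x,z)H_\lambda(y,z)\,dS,\tag{13}$$

$$\big(2m\lambda\partial_\lambda+m-n-(y-w)\cdot\nabla_y\big)H_\lambda(y,w)=\int_{\partial\Omega}k_\lambda(w,z)H_\lambda(y,z)\,dS.\tag{14}$$

Under (a), both right sides are nonnegative.

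Let $\mathcal Z(w)=\{y\in\Omega:H_\lambda(y,w)=0\}$. On this set $\nabla_yH_\lambda=0$, so the left side of (14) equals $2m\lambda\partial_\lambda H_\lambda$. If $\lambda>0$, this is negative by Lemma 6. So $\mathcal Z(w)$ is empty in that case.

Now let $\lambda=0$. Since $H_0(\cdot,w)$ is nonnegative and not identically zero, $h>0$. Because $T_0h=mh$, the relatively open set $\Sigma(w)=\{z\ne w:k_0(w,z)>0\}$ is nonempty. Identity (14) has two consequences.

1. If $z\in\Sigma(w)$, then $\mathcal Z(w)\subset\mathcal Z(z)$.
2. The function $t\mapsto t^{n-m}H_0(z+t(y-z),z)$ is nonincreasing. So if $y\in\mathcal Z(z)$, then $\mathcal Z(z)$ contains every point $z+t(y-z)\in\Omega$ with $t\ge1$.

Suppose some $\mathcal Z(w)$ is nonempty. Among all $w$ and all nonempty convex sets $Q\subset\mathcal Z(w)$, choose a pair with $\dim Q$ maximal. By analyticity $\dim Q<n$, so $Q$ lies in a hyperplane $\Pi$.

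This hyperplane meets the convex domain $\Omega$, so it is nowhere tangent to $\partial\Omega$. Hence it cannot contain $\Sigma(w)$. Pick $z\in\Sigma(w)\setminus\Pi$. By the two consequences above,

$$\Omega\cap\{z+t(y-z):y\in Q,\ t\ge1\}$$

is a convex subset of $\mathcal Z(z)$ of dimension $\dim Q+1$. This is a contradiction.

So $H_\lambda>0$ in all cases, and the right side of (13) is strictly positive. At a zero of $G_\lambda$, the left side would equal $2m\lambda\partial_\lambda G_\lambda\le0$. Hence $G_\lambda>0$. This completes the proof of Theorem 2. ∎

### Proof of Theorem 3

By Theorem 2, $G_0\ge0$. Put $\lambda_*=\sup\{\lambda\ge0:G_\lambda\ge0\}$.

This number is finite. Otherwise $e^{-tL}=\lim_k(\frac ktG_{k/t})^k$ would preserve positivity. By the Beurling–Deny criterion [18, Theorem XIII.50], $W_0^{m,2}(\Omega)$ would then be closed under $u\mapsto|u|$, which is false for $m\ge2$.

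By continuity $G_{\lambda_*}\ge0$. Lemma 6 then gives $G_\lambda\ge0$ and $K_\lambda>0$ for $-E_1<\lambda<\lambda_*$.

Suppose $K_{\lambda_*}$ had no zero. Then (5) and compactness would give $K_\mu>0$ on $[0,\lambda_*+\eta]$ for some $\eta>0$. By Theorem 2 this contradicts the definition of $\lambda_*$.

Finally, $G_0\ge0$ implies that there is a first eigenfunction $u\ge0$. For $\lambda<-E_1$ we have $G_\lambda u=u/(E_1+\lambda)\le0$, so positivity fails. ∎

## 5. The ball: proof of Theorem 4

Let $\lambda\ge0$ and $\sigma=|S^{n-1}|$. The proof compares dimensions $n$ and $n+2$, which we indicate by superscripts.

*Step 1: changing the dimension.* Let $\Delta_k=\partial_r^2+\frac{k-1}r\partial_r$. For a homogeneous harmonic polynomial $Y$ of degree $\ell$ we have $\Delta(Y\phi(r))=Y\Delta_{n+2\ell}\phi$. So

$$P_\lambda Y=Y(x)\,\phi_{n+2\ell}(|x|),$$

where $\phi_k$ is the radial profile of $P_\lambda1$ in dimension $k$.

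For $\lambda=0$ we have $\phi_k=(1-r^2)^{m-1}/(2^{m-1}(m-1)!)$ for every $k$. Thus $H_0$ is this function times the harmonic Poisson kernel, and

$$K_0(z,w)=\frac{2m}{\sigma}|z-w|^{-n}.$$

In particular Theorem 3 applies, and $\lambda_*>0$.

Let $Z_\ell^{(n)}(z\cdot w)$ be the reproducing kernel of $\mathcal H_\ell$. With $t=z\cdot w$,

$$H_\lambda^{(n)}(rz,w)=\sum_\ell r^\ell\phi_{n+2\ell}(r)Z_\ell^{(n)}(t).$$

For fixed $r<1$ the left side is smooth in $w$, so the coefficients decay rapidly. The derivative formula for Gegenbauer polynomials reads $\partial_tZ_\ell^{(n)}=2\pi Z_{\ell-1}^{(n+2)}$. Differentiating termwise, and then applying $\gamma_m$, we obtain

$$\partial_tH_\lambda^{(n)}=2\pi rH_\lambda^{(n+2)},\qquad\partial_tK_\lambda^{(n)}=2\pi K_\lambda^{(n+2)}.\tag{15}$$

*Step 2: a formula for $K_\lambda$.* We claim that

$$K_\lambda=K_0-2m\lambda A,\qquad A(z,w)=\int_0^1G_\lambda(rz,rw)\,r^{n-1}dr.\tag{16}$$

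Fix $Y\in\mathcal H_\ell$ of norm one in $L^2(S^{n-1})$. Let $u_k$ be an orthonormal basis of eigenfunctions in the subspace $\{a(r)Y(z)\}\subset L^2(B)$, and write $\gamma_mu_k=b_kY$.

Apply (6) with $\lambda=0$, $c=p=0$, $s=1$ and $f=E_{\ell,k}u_k$, smoothly extended. Multiplying by $f$ and using (3) gives Rellich's identity $b_k^2=2mE_{\ell,k}$. Also by (3), $\langle P_\lambda Y,u_k\rangle=b_k/(E_{\ell,k}+\lambda)$. Therefore

$$\langle(N_\lambda-N_0)Y,Y\rangle=-\lambda\langle P_0Y,P_\lambda Y\rangle=-2m\lambda\sum_k\frac1{E_{\ell,k}+\lambda}.$$

On the same subspace, $G_\lambda$ has the radial kernel $g_\ell$ defined by

$$\int_{S^{n-1}}G_\lambda(rz,r'w)Y(w)\,dS(w)=g_\ell(r,r')Y(z).$$

Use (1) together with $|rz-r'w|\ge\frac12\max(r,r')|z-w|$. This shows that $(rr')^{(n-1)/2}g_\ell(r,r')$ is continuous on $[0,1]^2$. It also shows that $A(z,\cdot)$ is integrable, and continuous away from $z$. By Mercer's theorem, $A$ acts on $\mathcal H_\ell$ as multiplication by

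$$\int_0^1g_\ell(r,r)\,r^{n-1}dr=\sum_k\frac1{E_{\ell,k}+\lambda}.\tag{17}$$

The rotation invariant operators $N_\lambda-N_0$ and $-2m\lambda A$ thus have the same multipliers. This proves (16).

*Step 3: monotonicity.* Take $\lambda=\min(\lambda_*^{(n)},\lambda_*^{(n+2)})>0$. We claim that $R=K_\lambda^{(n)}/K_0^{(n)}$ is strictly increasing in $t\in[-1,1)$.

By Theorem 3 and (15), $H_\lambda(x,z)$ is nonnegative and, for fixed $x$, nondecreasing in $x\cdot z$. For a unit vector $e$, (4) gives

$$\partial_eG_\lambda f-G_\lambda\partial_ef=-P_\lambda[(e\cdot\nu)\gamma_mG_\lambda f].$$

In terms of kernels,

$$e\cdot(\nabla_x+\nabla_y)G_\lambda(x,y)=-\int_{S^{n-1}}(e\cdot z)H_\lambda(x,z)H_\lambda(y,z)\,dS(z).\tag{18}$$

If $x\cdot e\ge0$ and $y\cdot e\ge0$, then pairing each $z$ with its reflection in $e^\perp$ shows that (18) is nonpositive.

Write $z=e\cos\theta+e'\sin\theta$ and $w=e\cos\theta-e'\sin\theta$, with $e,e'$ orthonormal and $0<\theta\le\pi/2$. Then $t=\cos2\theta$. Substituting $\rho=r\sin\theta$ in (16) gives

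$$R=1-2^n\sigma\lambda\int_0^{\sin\theta}G_\lambda\big(\rho\cot\theta\,e+\rho e',\ \rho\cot\theta\,e-\rho e'\big)\rho^{n-1}d\rho.$$

The integrand is positive by Theorem 2, and nondecreasing in $\theta$ by (18). The upper limit is strictly increasing in $\theta$. This proves the claim.

*Step 4: conclusion.* Suppose $\lambda<\lambda_*^{(n)}$. Then $R(-1)>0$, and (15) gives

$$2\pi K_\lambda^{(n+2)}=\partial_t\big(RK_0^{(n)}\big)\ge R(-1)\,\partial_tK_0^{(n)}=2\pi R(-1)K_0^{(n+2)}.$$

By continuity this holds also at $t=-1$. So $K_\lambda^{(n+2)}$ has no zero, although $\lambda=\lambda_*^{(n+2)}$. This is a contradiction.

Hence $\lambda=\lambda_*^{(n)}$. Now $R$ is nonnegative, strictly increasing, and has a zero. So it vanishes exactly at $t=-1$.

It follows that $\lambda_*$ is the least positive root of $K_\lambda(z,-z)=0$. By (16) and rotation invariance, for every $\lambda\ge0$,

$$K_\lambda(z,-z)=\frac{2m}\sigma\Big(2^{-n}-\lambda\int_BG_\lambda(x,-x)\,dx\Big).$$

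This gives the first equation of Theorem 4. The second follows from (17) and $Z_\ell(-1)=(-1)^\ell\dim\mathcal H_\ell/\sigma$, since the Poisson integral of $A(z,\cdot)$ converges at the point of continuity $-z$. ∎

## 6. Tension: proof of Theorem 5

Define $G,H,P$ as before for $\Delta^2-\tau\Delta$, which is coercive for $\tau>-j_{n/2}^2$. Green's formula (3) is unchanged. Lemma 7 and (12) hold with $s^2\tau$ in place of $s^{2m}\lambda$, by the same proof. So it suffices to show that $P$ preserves positivity for each such $\tau$.

By density, we may take $\psi=\sum Y_\ell\ge0$ on the sphere, a finite sum of homogeneous harmonic polynomials of degrees $\ell$.

Let $\eta_\ell$ be the regular solution of $\Delta_{n+2\ell+2}\eta_\ell=\tau\eta_\ell$ with $\eta_\ell(1)=1$. It exists and is positive on $[0,1]$, because $-\tau$ lies below the first Dirichlet eigenvalue of $-\Delta$ on the unit ball of $\mathbb R^{n+2\ell+2}$. Put $q(x)=\sum Y_\ell(x)\eta_\ell(|x|)$. Let $\mathcal D$ act in the angular variable as multiplication by $\ell$ on $\mathcal H_\ell$.

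Since $r^{-1}\partial_r\Delta_k=\Delta_{k+2}\,r^{-1}\partial_r$, the function $(\Delta_{n+2\ell}-\tau)\int_r^1\eta_\ell(s)s\,ds$ is constant. Hence

$$P\psi(rz)=\sum Y_\ell(rz)\int_r^1\eta_\ell(s)\,s\,ds=\int_r^1\big[(r/s)^{\mathcal D}q(s\,\cdot)\big](z)\,s\,ds.$$

The operator $(r/s)^{\mathcal D}$ is the harmonic Poisson integral, so it suffices to prove $q\ge0$.

We have $q\ge0$ on $\partial B$ and at $0$. In $B\setminus\{0\}$,

$$\mathcal Aq=\tau q,\qquad\mathcal A=\Delta+2r^{-2}(r\partial_r-\mathcal D).$$

Choose $\tau'\in(-j_{n/2}^2,\tau)$, and let $\eta>0$ be the function $\eta_0$ for $\tau'$, so that $\mathcal A\eta=\tau'\eta$.

If $q$ is negative somewhere, there is $c>0$ such that $q+c\eta\ge0$, with equality at some $x_0\in B\setminus\{0\}$. At a minimum of a function $v$ on the sphere, $\mathcal Dv\le0$. So at $x_0$,

$$0\le\mathcal A(q+c\eta)=c(\tau'-\tau)\eta<0,$$

a contradiction. ∎
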